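\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GC}{G_{\C}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\smallskip\noindent\underline{\it Step #1.}}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of the determinant and complex Langevin]
{Zeros of the fermion determinant bias the complex Langevin method}
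\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex Langevin method computes averages against a complex weight $D^pe^{-S}$ by running a diffusion whose drift has poles at the zeros of the determinant $D$. We study whether it can be correct when these poles are approached. For $p=1$ it cannot, in any dimension and with or without gauge cooling: a stationary law that touches a simple zero gives a negative mean to an explicit observable whose true mean is zero. For every $p$, the drift then has a power-law tail. On compact groups, under mild conditions, simple zeros are always touched. In particular, in lattice QCD with four staggered flavours and all but finitely many masses, no stationary density is exact. We also find the threshold of validity in the one-pole model for $p=1,2$.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Motivation and references}

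Expectations in a lattice field theory with fermions take the form
\begin{equation}\label{mean}
\langle O\rangle=\frac{\int_GO\rho}{\int_G\rho},\qquad \rho=D^pe^{-S},
\end{equation}
where $G$ is a group of large dimension, $S$ is the bosonic action and $D$ is the determinant of a Dirac operator. At nonzero chemical potential $\rho$ is complex, so that it cannot be sampled. Parisi \cite{pa} and Klauder \cite{kl} proposed to run the Langevin equation with drift $K=\nabla\rho/\rho$ anyway, in the complexification of $G$, and to average the analytic continuation of $O$ under its stationary law. Combined with the gauge cooling of Seiler-Sexty-Stamatescu \cite{sss}, this has become one of the main numerical approaches to QCD at finite density. See Sexty \cite{sx}, Ito et al.\ \cite{ito} and the review of Aarts-Sexty \cite{as}.

The formal justification of Aarts-Seiler-Stamatescu \cite{ass} assumes a holomorphic drift, whereas $K$ has poles at the zeros of $D$. Mollgaard-Splittorff \cite{ms} and Nishimura-Shimasaki \cite{ns} observed that the poles may lead to wrong results. Aarts-Bongiovanni-Seiler-Sexty \cite{abss} singled out their role as the most important outstanding question about the method.

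The most detailed study is that of Aarts-Seiler-Sexty-Stamatescu \cite{asss}. They argue that poles outside the support of the stationary law are harmless, and conclude from simulations that poles on its edge are also harmless when the law decays fast enough near them. The criterion of Nagata-Nishimura-Shimasaki \cite{nns}, commonly used to validate simulations, similarly asks that $|K|$ have an exponential tail.

There are few mathematical results. In dimension one, Salcedo-Seiler \cite{ss} show that solutions of the Schwinger-Dyson equations are combinations of contour integrals, but this does not say which combination the diffusion selects. Seiler \cite{se} explains that holomorphic observables produce no boundary term at a pole in equilibrium. He finds such terms at finite time in a solvable model, and expects them whenever the process comes arbitrarily close to a pole. Mandl-Seiler-Sexty \cite{mss} give necessary and sufficient conditions for correctness, to be tested on the output of a simulation; see also Mandl \cite{ma}. For weights without zeros, Cai-Dong-Kuang \cite{cdk} show that on a compact group, without cooling, the stationary law is not localized. Salcedo \cite{sa} conjectured that bias is the rule in dimension one, noting that this could change with more variables.

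We answer the question of the poles for simple zeros of $\rho$, in every dimension. Touching such a zero always creates a bias, and on a compact group this essentially cannot be avoided.

\subsection{Main results}

Let $G=\R^{d_0}\times G_0$, where $G_0$ is a compact connected Lie group and either factor may be trivial. We put $d=\dim G\ge1$ and use the Haar measure on $G$, normalized if $G$ is compact. We view $\GC=\C^{d_0}\times (G_0)_\C$ as an algebraic group of matrices. A \emph{polynomial} on $\GC$ is a polynomial in the entries of $z$ and $z^{-1}$. We fix a basis $T_1,\dots,T_d$ of the Lie algebra $\g$, orthonormal for an invariant scalar product, each $T_a$ being either central or in $[\g,\g]$. We set
$$
X_a\varphi(z)=\frac{\dd}{\dd t}\varphi(e^{tT_a}z)\Big|_{t=0},\qquad
Y_a\varphi(z)=\frac{\dd}{\dd t}\varphi(e^{itT_a}z)\Big|_{t=0},
$$
as well as $\nabla=(X_1,\dots,X_d)$ and $\Delta=\sum_aX_a^2$. For $u,v\in\C^d$ we write $u\cdot v=\sum_au_av_a$ and $\partial_v=\sum_a[(\re v_a)X_a+(\im v_a)Y_a]$.

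\begin{ass}\label{ass}
The functions $S$ and $D$ are polynomials, $p\ge1$ is an integer, $fe^{-S}$ is integrable on $G$ for every polynomial $f$, and $\int_G\rho\ne0$. The cooling field $H:\GC\to\C^d$ is smooth, grows at most polynomially in $\|z\|+\|z^{-1}\|$, and satisfies $H\cdot\nabla S=H\cdot\nabla D=0$. It vanishes unless $G$ is compact and semisimple.
\end{ass}

This assumption holds throughout. Gauge cooling in continuous time is a drift tangent to the complex gauge orbits, and is the example of $H$ to keep in mind. Let $\cZ=\{D=0\}$ and $M=\GC\setminus\cZ$. The complex Langevin equation and its generator on $M$ are
$$
\dd Z_t=\sum_aT_aZ_t\circ\big(\sqrt2\,\dd W^a_t+b_a(Z_t)\dd t\big),\qquad L=\Delta+\partial_b,
$$
where $W$ is a real Brownian motion, $K=p\nabla D/D-\nabla S$ and $b=K+H$.

\begin{defi}
An \emph{equilibrium} is a probability measure $\pi$ on $M$ with $\pi(L\varphi)=0$ for all $\varphi\in C_c^\infty(M)$. We denote by $F\subset M$ its support, and say that $\pi$ \emph{touches} $z_0\in\cZ$ if $z_0$ lies in the closure of $F$. An \emph{observable} is a function $f/D^p$ with $f$ a polynomial. We call $\pi$ \emph{exact} if every observable $O$ is $\pi$-integrable and $\pi(O)=\langle O\rangle$.
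\end{defi}

By It\^o's formula, every invariant law of $(Z_t)_{t\ge0}$ is an equilibrium. Fermionic correlation functions are observables in the above sense. The one that matters here is
$$
O_*=\frac{\Delta D-\nabla S\cdot\nabla D}{D},
$$
which is gauge invariant when $S$ and $D$ are. A zero of $D$ is \emph{simple} if $\nabla D$ does not vanish there. Finally, we put $\cN f=\nabla D\cdot\nabla f$.

\begin{thm}\label{bias}
Let $\pi$ be an equilibrium that touches a simple zero of $D$.

(a) For every $q>p+1$ there is $c>0$ such that $\pi(|K|\ge t)\ge ct^{-q}$ for all $t\ge1$.

(b) If $p=1$, then $\pi$ is not exact. More precisely, if $H$, $\nabla S$, $\nabla D/D$ and $O_*$ are $\pi$-integrable, then
$$
\re\pi(O_*)<0=\langle O_*\rangle .
$$

(c) If $p=1$, if $H=0$ and if $D,\cN D,\cN^2D,\dots$ have no common zero, then some polynomial $f$ is either not $\pi$-integrable or satisfies $\pi(f)\neq\langle f\rangle$.
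\end{thm}

When $d=1$, the condition on $D$ in (c) just says that all zeros are simple.

Assume now that $G$ is compact. We call $D$ \emph{confining} if $\max_{k\in G}|D(kz)|\to\infty$ as $z\to\infty$ in $\GC$. We call it \emph{square-free} if its non-simple zeros form a set $\Sigma$ of complex codimension at least $2$. We say that $\rho$ has \emph{constant phase} on $Gz$ if $\rho(Gz)\subset e^{i\theta}(0,\infty)$ for some $\theta\in\R$.

\begin{thm}\label{touch}
Let $G$ be compact, $D$ be confining and $\pi$ be an equilibrium. Then $\pi$ touches a simple zero of $D$ in each of the following cases.

(a) $D$ is square-free and $F$ has positive volume, as happens when $\pi$ has a density.

(b) All zeros of $D$ are simple, and there is no $z\in\GC$ such that $\rho$ has constant phase on $Gz$.
\end{thm}

Our main application is lattice QCD. Take a periodic four-dimensional lattice with even sides $n_0,\dots,n_3\ge4$, and let $G$ be the product over the links $(x,\sigma)$ of copies of $\mathrm{SU}(N)$, with $N\ge3$. The staggered operator at chemical potential $\mu\in\C$ is
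$$
(\cD\psi)(x)=\frac12\sum_{\sigma=0}^3\eta_\sigma(x)\Big[e^{\mu\delta_{\sigma0}}z_{x,\sigma}\psi(x+\hat\sigma)-e^{-\mu\delta_{\sigma0}}z_{x-\hat\sigma,\sigma}^{-1}\psi(x-\hat\sigma)\Big],
$$
where $\eta_\sigma(x)=(-1)^{x_0+\dots+x_{\sigma-1}}$ and $\psi$ is antiperiodic in direction $0$. The weight with $D=\det(m+\cD)$ and $p=1$ is the four-flavour theory simulated in \cite{sx,ito}.

\begin{cor}\label{qcd}
Fix the lattice, $N$ and $\mu$. For all but finitely many $m\in\C$, the following holds for $D=\det(m+\cD)$ and for any $S$, $p$ and $H$ satisfying Assumption \ref{ass}. Under every equilibrium whose support has positive volume, $|K|$ has a power-law tail as in Theorem \ref{bias}-(a). If $p=1$, no such equilibrium is exact.
\end{cor}

We also treat the two standard test models of \cite{asss}.

\begin{cor}\label{pole}
Let $G=\R$ and $\rho(z)=(z-ia)^pe^{-\beta z^2}$, with $a,\beta>0$.

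(a) If $\beta a^2\ge2p$, there is an exact equilibrium.

(b) If $\beta a^2<2p$, every equilibrium touches $ia$. If moreover $p\in\{1,2\}$ and $K$ is $\pi$-integrable, then $\pi(z)\ne\langle z\rangle$.

Hence, for $p\in\{1,2\}$, an exact equilibrium exists if and only if $\beta a^2\ge2p$.
\end{cor}

\begin{cor}\label{link}
Let $G=\R/2\pi\mathbb Z$ and $\rho(z)=(1+\kappa\cos(z-i\mu))e^{\beta\cos z}$, with $\beta,\mu\in\R\setminus\{0\}$ and $\kappa\in(0,\infty)\setminus\{1\}$. Under every equilibrium, some $e^{ijz}$, $j\in\mathbb Z$, is not integrable or has the wrong mean. For fixed $\kappa$ and $\mu$ and for $|\beta|$ small, there is an equilibrium with bounded support.
\end{cor}

\begin{rk}
(i) The condition on the phase in Theorem \ref{touch}-(b) is necessary when $H=0$. If $\rho$ has constant phase on $Gz$, then $K=\nabla\log|\rho|$ is real there, and the normalized measure $|\rho(kz)|\dd k$ on $Gz$ is an equilibrium. It is exact, because $\int_G(O\rho)(kz)\dd k$ is holomorphic in $z$ and $G$-invariant, hence constant.

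(ii) Theorem \ref{bias}-(b) is false for $p=2$. For $D=\cos z$ and $S=0$ on the circle, the law proportional to $\cos^2x\,\dd x$ is an exact equilibrium.
\end{rk}

\subsection{Comments}

Corollary \ref{pole}-(a) is essentially in \cite{asss,ss}. Point (b) shows that the apparent successes below the threshold are not exact. For $p=2$, $a=1$ and $\beta=3.2$, the main example in \cite{asss} of a harmless pole on the edge of the support, our proof gives $\pi(\im z)<10/27=\im\langle z\rangle$. The simulated value there is $0.36985(58)$. For $p=4$ and $\beta=1/2$, a power-law tail was seen in \cite{nns} for $a\le3.7$; it is present for all $a<4$.

There is no conflict with \cite{se}. Smooth test functions indeed produce no boundary term at the poles, see Lemma \ref{flux}-(ii). The boundary term is carried by the unbounded function $\log|D|$. The averaging over $G$ in Lemma \ref{nozero} is related to the non-localization result of \cite{cdk}. The similarity between Langevin distributions and Lefschetz thimbles was observed numerically in \cite{abss}; Lemma \ref{inv} implies that the support is invariant under the thimble flow when $H=0$.

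Our results have limits. They give no lower bound on the size of the bias, which may be far below numerical errors. For $p\ge2$ we prove that the criterion of \cite{nns} fails, but we obtain a bias only in Corollary \ref{pole}. We do not treat weights without zeros, time discretization, kernels, or cooling at infinite speed. Finally, we make no claim that equilibria exist in general.

\subsection{Plan of the paper}

Section \ref{informal} describes the mechanism and Section \ref{nota} fixes notation. Theorem \ref{bias} is proved in Section \ref{Sbias} and Theorem \ref{touch} in Section \ref{Stouch}; these two sections are independent. Section \ref{Sex} contains the corollaries. The classical results that we use are stated in the appendix.

\section{Informal proof for a simple pole}\label{informal}

Suppose that $p=1$, that $H=0$, and that $(Z_t)_{t\ge0}$ is stationary and bounded.

\step1 We use polar coordinates $D=e^{-V+i\theta}$. The drift of $\log D(Z_t)$ contains two terms of order $|D|^{-2}$, one from It\^o's formula and one from the pole of $K$. They cancel, leaving $L\log D=O_*$, which is of order $|D|^{-1}$. The martingale part of $V(Z_t)$ runs at speed of order $|D|^{-2}$. Near a simple zero, $V(Z_t)$ is thus a time-changed Brownian motion with negligible drift.

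\step2 An excursion of Brownian motion reaches a high level $m$ with probability of order $1/m$, and then collects there a local time of order $m$. If the zero is approached at all, the mean local time $\ell_m$ of $V(Z_t)$ at level $m$, per unit of time, therefore stays bounded below as $m\to\infty$.

\step3 Tanaka's formula for $\min(V,m)$ and stationarity give $\re\pi(O_*\one_{\{V<m\}})=-\ell_m/2$. Hence $\re\pi(O_*)<0$. On the other hand $\rho O_*=\sum_aX_a(e^{-S}X_aD)$ is a divergence, so that $\langle O_*\rangle=0$.

\smallskip

Since the noise is real, the clock of Step 1 may stall for some values of $\theta$. We handle this with a corrector depending on the angle.

As for Theorem \ref{touch}, the noise can imitate any real control. The support is therefore invariant under the drift $K-2\re K=-\bar K$, along which $|\rho|$ decreases and the phase of $\rho$ is constant. A trajectory whose phase is not that of a critical value must end at a zero or at infinity, and the latter is excluded when $D$ is confining.

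\section{Notation}\label{nota}

The letters $c,C,\ell$ denote positive constants that may change from line to line. We endow $\GC$ with the Riemannian metric for which $(X_a,Y_a)_{a\le d}$ is orthonormal. Its volume is a Haar measure, so that $X_a$ and $Y_a$ are divergence-free. For $f$ holomorphic, $Y_af=iX_af$ and $Lf=\Delta f+b\cdot\nabla f$. For smooth $\varphi,\psi$, and for $\varphi$ real in the second formula,
$$
L(\varphi\psi)=\varphi L\psi+\psi L\varphi+2\nabla\varphi\cdot\nabla\psi,\qquad
L[g(\varphi)]=g'(\varphi)L\varphi+g''(\varphi)|\nabla\varphi|^2 .
$$

We put $A=|\nabla D|^2$ and $Q=\nabla D\cdot\nabla D$. Locally on $M$ we write $\log D=s+i\theta$, and we set $\xi=\nabla s$ and $\eta=\nabla\theta$. Thus $\xi+i\eta=\nabla D/D$, and
\begin{equation}\label{logD}
Ls+iL\theta=O_*+(p-1)\frac{Q}{D^2},\qquad
\frac Q{D^2}=|\xi|^2-|\eta|^2+2i\,\xi\cdot\eta,\qquad \frac A{|D|^2}=|\xi|^2+|\eta|^2 .
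\end{equation}

We fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We also fix a smooth $g$, vanishing on $(-\infty,0]$, with $g''>0$ on $(0,\infty)$ and $g'(\infty)=1$.

Let $\Lambda(z)=1+\|z\|^2+\|z^{-1}\|^2$, with the Hilbert-Schmidt norm, and $r=\log\Lambda\ge1$. The function $r$ is proper, and $X_ar$, $Y_ar$ and $X_a^2r$ are bounded. For $R\ge1$, the function $\chi_R=\chi(r/R)$ therefore satisfies
\begin{equation}\label{cut}
|\nabla\chi_R|\le CR^{-1}\one_{\{R\le r\le2R\}},\qquad |L\chi_R|\le CR^{-1}(1+|b|)\one_{\{R\le r\le2R\}} .
\end{equation}
Every polynomial is $O(\Lambda^\ell)$. If all polynomials are $\pi$-integrable, so are all powers of $\Lambda$.

We call $\varphi\in C^\infty(M)$ \emph{admissible} if its support meets $F$ in a compact set. Multiplying $\varphi$ by a cutoff equal to $1$ near that set shows that $\pi(L\varphi)=0$.

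\section{The bias at a simple zero}\label{Sbias}

We first show that the boundary term at the zeros has a sign.

\begin{lem}\label{flux}
Let $\pi$ be an equilibrium and $V\in C^\infty(M)$ be real. Assume that $V\ge-Cr$ on $F$, and that $V(z)\to\infty$ when $z\in F$ tends to a point of $\cZ$. Assume that $b$ and $LV$ are $\pi$-integrable, and that $\nabla V$ is $\pi$-integrable outside a compact subset of $\GC$. Put $J=\pi(LV)$.

(i) We have $J\ge0$ and $\limsup_{m\to\infty}m^{-1}\pi(|\nabla V|^2\one_{\{m\le V\le2m\}})\le CJ$.

(ii) If $f\in C^\infty(\GC)$ and if $(1+|b|)f$, $\nabla f$ and $Lf$ are $\pi$-integrable, then $\pi(Lf)=0$.

(iii) Suppose that $\Phi\in C^\infty(M)$ vanishes outside a compact subset of $\GC$, that $L\Phi\ge0$ on $F$, and that $L\Phi>0$ at some point of $F$. Suppose also that $0\le\Phi\le C(1+V_+)$ and $|\nabla\Phi|\le|\nabla V|+\Psi$ for some $\Psi\in L^2(\pi)$. Then $J>0$.
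\end{lem}

\begin{proof}
Let $h$ be smooth and concave, with $h'=1$ on $(-\infty,0]$, $h''<0$ on $[1,2]$ and $h=0$ on $[3,\infty)$. The function $\varphi=\chi_R\,m\,h(V/m)$ is admissible. By \eqref{cut}, we have on $F$
$$
\Big|L\varphi-\chi_R\Big[h'\Big(\frac Vm\Big)LV+\frac1mh''\Big(\frac Vm\Big)|\nabla V|^2\Big]\Big|
\le\frac CR\Big[(m+R)(1+|b|)+|\nabla V|\Big]\one_{\{R\le r\le2R\}} .
$$
The right-hand side tends to $0$ in $L^1(\pi)$ as $R\to\infty$. By monotone and dominated convergence,
$$
-m^{-1}\pi\big(h''(V/m)|\nabla V|^2\big)=\pi\big(h'(V/m)LV\big).
$$
This is nonnegative and tends to $J$ as $m\to\infty$, whence (i).

Put $\omega_m=\chi(V/m)$, which increases to $1$. We have
$$
|\nabla\omega_m|\le \frac Cm|\nabla V|\one_{\{m\le V\le2m\}},\qquad
|L\omega_m|\le C\Big(\frac{|LV|}m+\frac{|\nabla V|^2}{m^2}\Big)\one_{\{m\le V\le2m\}} .
$$
By (i), $\nabla\omega_m\to0$ in $L^2(\pi)$ and $L\omega_m\to0$ in $L^1(\pi)$. If $f$ has compact support in $\GC$, then $f\omega_m$ is admissible, and letting $m\to\infty$ gives $\pi(Lf)=0$. For general $f$ we apply this to $f\chi_R$ and use \eqref{cut}. This proves (ii).

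Assume finally that $J=0$. Then (i) shows that $mL\omega_m$ and $|\nabla V||\nabla\omega_m|$ tend to $0$ in $L^1(\pi)$. So do $\Phi L\omega_m$ and $\nabla\Phi\cdot\nabla\omega_m$, by the bounds on $\Phi$. Since $\Phi\omega_m$ is admissible, $\pi(\omega_mL\Phi)\to0$, and thus $\pi(L\Phi)=0$. This is impossible, because $L\Phi$ is continuous, nonnegative on $F$ and positive at a point of $F$.
\end{proof}

The next function is the angular corrector. The term $|D|^{1/2}$ alone would not do, because $\xi$ may vanish.

\begin{lem}\label{corr}
Let $p=1$ and $w=|D|^{1/2}\big(49A+\re(Q\bar D/D)\big)$. On $M$ we have $48A|D|^{1/2}\le w\le50A|D|^{1/2}$, as well as
$$
|\nabla w|\le C\Lambda^\ell|D|^{-1/2}\quad\hbox{and}\quad Lw\ge4A^2|D|^{-3/2}-C\Lambda^\ell|D|^{-1/2}.
$$
\end{lem}

\begin{proof}
The first two claims are clear, since $|Q|\le A$. Write $w=49Ae^{s/2}+\re(Qe^{s/2-2i\theta})$. The quantities $b$, $\xi$, $\eta$ and, by \eqref{logD}, $Ls$ and $L\theta$, are all $O(\Lambda^\ell/|D|)$. The derivatives of $A$ and $Q$ are $O(\Lambda^\ell)$. Up to an error $O(\Lambda^\ell|D|^{-1/2})$, $Lw$ thus equals
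$$
P=|D|^{1/2}\Big[\frac{49}4A|\xi|^2+\re\Big(Qe^{-2i\theta}\big(\tfrac12\xi-2i\eta\big)\cdot\big(\tfrac12\xi-2i\eta\big)\Big)\Big].
$$
If $A=0$, then $P=0$. Otherwise put $t=|\xi|^2|D|^2/A$ and $\tau=\xi\cdot\eta\,|D|^2/A$. By \eqref{logD},
$$
Qe^{-2i\theta}=A(2t-1+2i\tau),\qquad
\big(\tfrac12\xi-2i\eta\big)\cdot\big(\tfrac12\xi-2i\eta\big)=\frac A{|D|^2}\Big(\frac{17}4t-4-2i\tau\Big).
$$
Hence $P=A^2|D|^{-3/2}(4+\frac{17}2t^2+4\tau^2)\ge4A^2|D|^{-3/2}$.
\end{proof}

We use it to build a subharmonic function localized near a simple zero.

\begin{lem}\label{barrier}
Let $z_0$ be a simple zero and $\gamma>p-1$. There are a compact neighbourhood $U$ of $z_0$, on which $A$ is bounded below, and a nonnegative $\Phi\in C^\infty(M)$ vanishing outside $U$, such that $L\Phi\ge0$ on $M$, $L\Phi>0$ near $z_0$, and $\Phi+|D||\nabla\Phi|\le C|D|^{-\gamma}$. If $p=1$ and $V=-\log|D|$, then in addition $\Phi\le V_+$ and $|\nabla\Phi|\le|\nabla V|+C|D|^{-1/2}\one_U$.
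\end{lem}

\begin{proof}
Choose $U$ on which $A\ge c$ and $|D|\le1/e$. Let $\zeta$ be smooth, $[0,1]$-valued, equal to $1$ near $z_0$ and supported in the interior of $U$. On $U\setminus\cZ$ we have $|b|+|O_*|+|L\zeta|\le C/|D|$.

If $p=1$, then $LV=-\re O_*$, so that $|L(\zeta V)|\le CV/|D|$ on $U\setminus\cZ$. By Lemma \ref{corr}, there is $V_0>0$ such that $L(\zeta V+w)>0$ on $U\cap\{V\ge V_0\}$. Put $\lambda=V_0+\sup_Uw$, and let $\Phi=g(\zeta V+w-\lambda)$ on $U$ and $\Phi=0$ elsewhere. This function is smooth on $M$. Where $\Phi>0$ we have $V>V_0$, and therefore $L\Phi>0$. Elsewhere $L\Phi=0$. Moreover $\Phi>0$ near $z_0$, and the bounds follow from $0\le g'\le1$.

If $p\ge2$, put $u=|D|^{-\gamma}$. By \eqref{logD},
$$
Lu=\gamma u\big[(\gamma-p+1)|\xi|^2+(p-1)|\eta|^2-\re O_*\big]\ge u\big(c|D|^{-2}-C|D|^{-1}\big)
$$
on $U\setminus\cZ$. For an integer $j\ge\max(2,\gamma)$, it follows that
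$$
L(\zeta^ju)\ge\zeta^{j-1}u|D|^{-1}\big(c\,\zeta/|D|-C\big).
$$
On $\{\zeta^ju>\lambda\}$ we have $(\zeta/|D|)^j>\lambda$, so that $L(\zeta^ju)>0$ there if $\lambda$ is large. The function $\Phi=g(\zeta^ju-\lambda)$ is then suitable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bias}-(a)-(b)]
Let $z_0$ be a simple zero touched by $\pi$.

For (a), apply Lemma \ref{barrier} with $\gamma=q-2$, and put $\psi_\e=1-\chi(|D|/\e)$. On $U$, the functions $\nabla\psi_\e$ and $L\psi_\e$ vanish outside $\{\e\le|D|\le2\e\}$ and are bounded by $C\e^{-1}$ and $C\e^{-2}$. Since $\Phi\psi_\e$ is admissible,
$$
\pi(\psi_\e L\Phi)\le C\e^{-\gamma-2}\,\pi(U\cap\{|D|\le2\e\}).
$$
As $\e\downarrow0$, the left-hand side increases to $\pi(L\Phi)\in(0,\infty]$. Since $|K|\ge c/|D|-C$ on $U$, this gives (a).

For (b), the identity $\langle O_*\rangle=0$ follows from $\rho O_*=\sum_aX_a(e^{-S}X_aD)$. Under the integrability conditions, Lemma \ref{flux} applies to $V=-\log|D|$, for which $LV=-\re O_*$. The function $\Phi$ of Lemma \ref{barrier} meets the requirements of Lemma \ref{flux}-(iii), because $|D|^{-1}\le C|\nabla D/D|$ on $U$. Thus $\re\pi(O_*)<0$. An exact equilibrium would satisfy the integrability conditions, as $H$ grows polynomially, so $\pi$ is not exact.
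\end{proof}

\begin{proof}[Proof of Theorem \ref{bias}-(c)]
We suppose that every polynomial is integrable and has the right mean, and we show that $\pi$ is exact. This contradicts (b).

\step1 We check that every observable is integrable. At a non-simple zero all the $\cN^jD$ would vanish, so there is none. By the Nullstellensatz, $1$ lies in the ideal generated by $D,X_1D,\dots,X_dD$, whence $|D|^4+A^2\ge c\Lambda^{-\ell}$. Lemma \ref{corr} then gives
$$
Lw\ge c\Lambda^{-\ell}|D|^{-3/2}-C\Lambda^\ell|D|^{-1/2}.
$$
Fix $j\ge1$ and put $W=\Lambda^j\chi_R^3$. Then $|\nabla W|\le C\Lambda^j\chi_R$ and $|LW|\le C\Lambda^j\chi_R(1+|b|)$. With $\ell$ independent of $j$ and $R$, and with $c,C$ independent of $R$, we find
$$
L(Ww)\ge c\Lambda^{j-\ell}\chi_R^3|D|^{-3/2}-C\Lambda^{j+\ell}\chi_R|D|^{-1/2}
\ge\frac c2\Lambda^{j-\ell}\chi_R^3|D|^{-3/2}-C\Lambda^{j+2\ell},
$$
by Young's inequality. Since $w$ tends to $0$ at $\cZ$, the function $\e g(Ww/\e-1)$ is admissible. As $g$ is convex and $0\le g'\le1$,
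$$
\pi\big(g'(Ww/\e-1)\Lambda^{j-\ell}\chi_R^3|D|^{-3/2}\big)\le C\pi(\Lambda^{j+2\ell})<\infty .
$$
Letting $\e\to0$ and then $R\to\infty$ shows that $\Lambda^{j-\ell}|D|^{-3/2}$ is integrable on $\{A>0\}$. On $\{A=0\}$ we have $1/|D|\le C\Lambda^\ell$. Since $j$ is arbitrary, the claim follows.

\step2 For a polynomial $f$, put $E(f)=\pi(f/D)-\langle f/D\rangle$. By hypothesis $E(fD)=0$. Step 1 allows us to use Lemma \ref{flux}-(ii) with $V=-\log|D|$, so that $\pi(Lf)=0$. Also $\langle Lf\rangle=0$, because $\rho Lf=\sum_aX_a(\rho X_af)$. Since $Lf=\Delta f-\nabla S\cdot\nabla f+\cN f/D$, we obtain $E(\cN f)=0$.

\step3 We have $f\cN^{j+1}D=\cN(f\cN^jD)-(\cN f)\cN^jD$. By induction on $j$, $E(f\cN^jD)=0$ for all $f$ and all $j\ge0$. The $\cN^jD$ generate the unit ideal, by the Nullstellensatz. Hence $E=0$.
\end{proof}

\section{The support of an equilibrium}\label{Stouch}

Call a closed subset $F_0$ of $M$ \emph{invariant} if, for every smooth $u:M\to\R^d$, the integral curves of $\partial_u$ and of $\partial_{b+u}$ that start in $F_0$ stay in $F_0$ at positive times, as long as they are defined in $M$. The following form of the support theorem is proved by Bony's method \cite{bo}. It does not need $G$ to be compact.

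\begin{lem}\label{inv}
The support $F$ of an equilibrium is invariant.
\end{lem}

\begin{proof}
Let $\varphi$ be smooth and real near $z_0\in F$, and let $\varphi|_F$ have a local maximum at $z_0$. By Lemma \ref{classical}-(i), we have to show that $\nabla\varphi(z_0)=0$ and $\partial_b\varphi(z_0)\le0$.

\step1 We claim that $L\varphi(z_0)\le0$. Suppose not. Subtracting $|z-z_0|^4$ in a chart, we may assume that the maximum is strict on $F\cap B$ and that $L\varphi>0$ on $B$, for some closed ball $B$ centred at $z_0$. Let $B'$ be a smaller open concentric ball, and choose $\lambda<\varphi(z_0)$ with $\varphi<\lambda$ on $F\cap B\setminus B'$. Let $\zeta\in C_c^\infty(\mathring B)$ equal $1$ on $B'$. Then $L[\zeta g(\varphi-\lambda)]$ is nonnegative on $F$ and positive at $z_0$, which contradicts the definition of an equilibrium.

\step2 Applying Step 1 to $e^{t\varphi}$ and letting $t\to\infty$ gives $\nabla\varphi(z_0)=0$. Consequently $F$ is invariant under all the fields $\partial_u$ with $u$ real.

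\step3 In the chart $(x,y)\mapsto\exp(\sum x_aT_a)\exp(i\sum y_aT_a)z_0$, the fields $\partial/\partial x_a$ are of this form. Near $z_0$, the set $F$ is thus the product of a ball and a set of values of $y$. Hence $\tilde\varphi(x,y)=\varphi(0,y)$ also has a local maximum on $F$ at $z_0$. It has the same differential as $\varphi$ at $z_0$, and $\nabla\tilde\varphi\equiv0$. By Step 1, $\partial_b\varphi(z_0)=L\tilde\varphi(z_0)\le0$.
\end{proof}

In the rest of this section $G$ is compact and $D$ is confining. We use the drift $v=b-2\re K=H-\bar K$. Since $H\cdot K=0$, we have
\begin{equation}\label{thimble}
\frac{\dd}{\dd t}\log\rho=-|K|^2\quad\hbox{along the integral curves of }\partial_v .
\end{equation}

\begin{lem}\label{nozero}
Let $F_0\subset M$ be nonempty, invariant and closed in $\GC$. Then $\rho$ has constant phase on $Gz$ for every $z\in F_0$, and $\vol(F_0)=0$.
\end{lem}

\begin{proof}
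Since $F_0$ is closed in $\GC$, it is a union of orbits $Gz$. It is therefore contained in the open set $\Omega=\{z:Gz\cap\cZ=\emptyset\}$. Let $\Omega_0$ be a component of $\Omega$ that meets $F_0$. The set $F_1=F_0\cap\Omega_0$ is invariant and closed in $\GC$. On $\Omega_0$ we put
$$
\cR(z)=\int_G\log|D(kz)|\,\dd k .
$$
This function is smooth and $G$-invariant. It tends to infinity at infinity, by Lemma \ref{mahler} and because $D$ is confining.

\step1 We compute the derivatives of $\cR$. For $T\in\g_\C$, the function
$$
\omega(T)=\int_G\frac1{D(kz)}\frac{\dd}{\dd t}D(kze^{tT})\Big|_{t=0}\dd k
$$
of $z\in\Omega_0$ is holomorphic and $G$-invariant, hence constant. Locally, $\omega(T)$ is the derivative, along the left-invariant field $T$, of the holomorphic function $\int_G\log(D(kz)/D(kz_1))\dd k$, with $z_1$ fixed. These derivatives being constant, $\omega$ vanishes on commutators.

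Now $Y_a\cR(z)=\re\omega(iz^{-1}T_az)$. This is zero if $T_a\in[\g,\g]$, and in that case we put $\nu_a=0$. If $T_a$ is central, then $\re\omega(T_a)=X_a\cR=0$, so that
$$
\int_G\frac{X_aD}D(kz)\,\dd k=\omega(T_a)=i\nu_a\quad\hbox{with }\nu_a\in\R .
$$
In both cases $X_a\cR=0$ and $Y_a\cR=-\nu_a$.

\step2 We show that $F_1$ is compact. The function $\cR$ attains its minimum on $F_1$, along a whole orbit $Gz$. By invariance, $\partial_b\cR\ge0$ on this orbit. If $\nu\ne0$, then $G$ is not semisimple and $H=0$. Since $\int_GX_aS(kz)\dd k=0$, the average of $\partial_b\cR=-\nu\cdot\im K$ over $Gz$ is then $-p|\nu|^2<0$, a contradiction.

Thus $\nu=0$ and $\cR$ is constant on $\Omega_0$. It follows that $\Omega_0$ is relatively compact and that $F_1$ is compact. Also $\Omega\neq\GC$, so that $D$ has zeros and $\rho$ is not constant.

\step3 An integral curve of $\partial_v$ starting in $F_1$ stays in this compact set, on which $|\rho|$ is bounded below. By \eqref{thimble}, $\int_0^\infty|K|^2\dd t<\infty$, so the curve accumulates at a critical point of $\rho$. Again by \eqref{thimble}, $\rho/|\rho|$ is constant along the curve. A holomorphic function has countably many critical values, being constant on each irreducible component of its critical set. Hence $\rho/|\rho|$ takes countably many values on $F_0$. It is therefore constant on each orbit, the orbits being connected. Since $\rho$ is holomorphic and not constant, $F_0$ has zero volume.
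\end{proof}

It remains to pass from arbitrary zeros to simple ones.

\begin{lem}\label{simple}
Let $D$ be square-free and $z_*\in\cZ$. For almost every $z$ in some neighbourhood of $z_*$, the integral curve of $\partial_v$ starting at $z$ converges to a simple zero.
\end{lem}

\begin{proof}
By Lemma \ref{classical}-(ii), there are $\vartheta\in(0,1)$ and a relatively compact neighbourhood $U$ of $z_*$ such that $|K|\ge c|\rho|^{\vartheta-1}$ on $U\setminus\cZ$. Shrinking $U$, we also have $|K|\ge1$ and $|v|\le2|K|$. While a curve stays in $U$, \eqref{thimble} gives
$$
-\frac{\dd}{\dd t}|\rho|^{1-\vartheta}\ge c|K|\ge c\max(1,|v|/2).
$$
So there is a neighbourhood $U'$ of $z_*$ such that, for $z\in U'\setminus\cZ$, the curve $\phi_t(z)$ stays in $U$, has lifetime $T(z)\le1$ and has finite length. Its limit belongs to $\cZ$.

By the Cauchy-Riemann equations, $\partial_{-\bar K}$ has divergence $\sum_a(-X_a\re K_a+Y_a\im K_a)=0$. The divergence of $\partial_v$ is thus bounded on $U$, and the Jacobian of $\phi_t$ at $z\in U'\setminus\cZ$ is bounded below for $t<T(z)$.

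Let $B_n$ be the set of $z\in U'\setminus\cZ$ at distance more than $1/n$ from $\Sigma$ whose curve ends in $\Sigma$. Let $\Sigma_\delta$ be the part of $U$ within distance $\delta<1/n$ of $\Sigma$. A curve starting in $B_n$ covers a length at least $\delta$ inside $\Sigma_\delta$. Each $\phi_t$ being injective,
$$
\delta\vol(B_n)\le\int_0^1\!\!\int_{B_n\cap\{T>t\}}(|v|\one_{\Sigma_\delta})(\phi_t(z))\,\dd z\,\dd t
\le C\int_{\Sigma_\delta}|K|\le C\|K\|_{L^{3/2}(U)}\vol(\Sigma_\delta)^{1/3}.
$$
By Lemma \ref{classical}-(iii)-(iv), this is $O(\delta^{4/3})$. Hence $\vol(B_n)=0$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{touch}]
In case (b), Lemmas \ref{inv} and \ref{nozero} show that $F$ is not closed in $\GC$. So $\pi$ touches a zero, which is simple.

In case (a), let $F_0$ be the set of points of $M$ all of whose neighbourhoods meet $F$ in a set of positive volume. It is closed in $M$ and $\vol(F\setminus F_0)=0$, so that $\vol(F_0)>0$. It is invariant, because the flows are local diffeomorphisms that map $F$ into itself. By Lemma \ref{nozero}, its closure contains some $z_*\in\cZ$. Every neighbourhood of $z_*$ then meets $F$ in a set of positive volume. By Lemma \ref{simple}, some integral curve of $\partial_v$ starts in $F$ and converges to a simple zero. This curve lies in $F$ by Lemma \ref{inv}.
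\end{proof}

\section{The three models}\label{Sex}

\subsection{Lattice QCD}

\begin{proof}[Proof of Corollary \ref{qcd}]
By Theorems \ref{bias} and \ref{touch}, it is enough to show that $D_m=\det(m+\cD)$ is confining and square-free for all but finitely many $m$. Let $n$ be the size of the matrix $\cD$, and write $D_m=\sum_je_jm^{n-j}$.

\step1 We show that $e_4$ is confining. The lattice is bipartite, so $\tr\cD=\tr\cD^3=0$, and $\tr\cD^2$ is constant. By Newton's identities, $e_1=e_3=0$, $e_2$ is constant, and $e_4=-\frac14\tr\cD^4$ up to a constant. Thus $e_4$ is a constant plus a linear combination of the traces of the link products around the oriented non-backtracking loops of length $4$. Each oriented plaquette has a nonzero coefficient.

As $N\ge3$, these traces transform under distinct nontrivial characters of the centre of $G$. Evaluated at $kz$, they are therefore orthogonal in $L^2(G,\dd k)$. For a plaquette with links $1,2,3,4$, Schur's relations for $k_1$ and $k_2$ give
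$$
\int_G\big|\tr\big(k_1z_1k_2z_2(k_3z_3)^{-1}(k_4z_4)^{-1}\big)\big|^2\dd k
=\frac{\|z_1\|^2}{N^2}\int_G\|z_2z_3^{-1}k_3^{-1}z_4^{-1}\|^2\dd k\ge\frac{\|z_1\|^2}N ,
$$
since a matrix of determinant $1$ has squared norm at least $N$. Every link is the first link of some plaquette. Hence $\int_G|e_4(kz)|^2\dd k\to\infty$ as $z\to\infty$.

\step2 The right translates of the $e_j$ span a finite-dimensional representation of $\GC$. An element of it is confining exactly when its orbit map is proper. By Step 1 and Lemma \ref{classical}-(v), $e_4+te_5+\dots+t^{n-4}e_n$ is confining for all but finitely many $t$. For $t=1/m$, this polynomial differs from $m^{4-n}D_m$ by a constant. So $D_m$ is confining for all but finitely many $m$.

\step3 We find a configuration for which $\cD$ has simple spectrum. Set the spatial links equal to the identity. Number the spatial sites $i=0,1,\dots$, and set all the temporal links above site $i$ equal to $\mathrm{diag}(t^{\alpha_{i1}},\dots,t^{\alpha_{iN}})$, where
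$$
(\alpha_{i1},\dots,\alpha_{iN})=N^{2i}\big(1,2,\dots,N-1,-N(N-1)/2\big).
$$
These matrices have determinant $1$, and the numbers $|\alpha_{ij}|$ are positive and pairwise distinct. The temporal part of $\cD$ is a normal matrix. Its eigenvalues are $\frac12(e^\mu t^{\alpha_{ij}}\omega-e^{-\mu}t^{-\alpha_{ij}}\omega^{-1})$ with $\omega^{n_0}=-1$, and their mutual distances tend to infinity with $t$. The spatial part does not depend on $t$. So $\cD$ has simple spectrum for large $t$, and the discriminant $\delta(z)$ of $m\mapsto D_m(z)$ is not identically zero.

\step4 Suppose that $D_m$ and $\nabla D_m$ both vanish on an irreducible hypersurface. If it is one of the finitely many components of $\{\delta=0\}$, then $-m$ is an eigenvalue of $\cD$ at a fixed point of that component, which leaves finitely many values of $m$. Otherwise, it contains a point $z$ with $\delta(z)\ne0$. Then $(z,m)$ lies in the smooth variety $\{D_m(z)=0,\ \partial_mD_m(z)\ne0\}$, and is a critical point of the function $m$ on it. A regular function on a smooth complex variety has finitely many critical values, so this again leaves finitely many values of $m$.
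\end{proof}

\subsection{The one-pole model}

\begin{proof}[Proof of Corollary \ref{pole}]
We use the variable $u=ia-z=x+iy$. The drift of $u$ is $p/u-2\beta(u-ia)$, so that
$$
Ly=-\frac{py}{|u|^2}+2\beta(a-y),\qquad \im z=a-y .
$$

\step1 Let $\beta a^2\ge2p$. Then $Ly\ge0$ on $\{y=a/2\}$ and $Ly<0$ on $\{y=a\}$, so the process stays in the strip between these lines if it starts there. In that strip $Lx=-2\beta x+O(1)$. A limit point of the time-averaged laws is thus an equilibrium $\pi$, carried by the strip and with finite moments of all orders.

Let $O$ be an observable with $\langle O\rangle=0$. The entire function $O\rho$ is a polynomial times a Gaussian, and has zero integral on every horizontal line. Hence $\rho(u)^{-1}\int_{-\infty+iy}^uO\rho$ is holomorphic in $\{y>0\}$ and grows polynomially in the strip. A primitive $f$ of this function satisfies $Lf=O$. Testing with $f\chi_R$ gives $\pi(O)=0$. This proves (a).

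\step2 From now on $\beta a^2<2p$. On the axis $\{x=0\}$ the drift is vertical and points strictly towards $0$, because $2\beta y(a-y)\le\beta a^2/2<p$. By Lemma \ref{inv}, the support is invariant under this drift and under horizontal motion. So every equilibrium touches $u=0$.

Assume that $K$ is $\pi$-integrable. Then so are $u$ and $1/u$. Take $\varphi(y)=\int_0^y\psi$, with $\psi\ge0$ smooth and compactly supported in $(-\infty,0)$ or in $(a,\infty)$. Testing with $\varphi(y)\chi_R$ gives $\pi(\psi(y)Ly)=0$. Since $Ly$ has a strict sign in each of these regions, $F\subset\{0\le y\le a\}$.

\step3 Let $p=1$. Here $O_*=-2\beta z/(z-ia)$, and $\re O_*=-2\beta-2\beta aLy+4\beta^2a\im z$. Lemma \ref{flux}-(ii), with $V=-\log|u|$, gives $\pi(Ly)=0$. By Theorem \ref{bias}-(b), $\pi(\im z)<1/(2\beta a)$. On the other hand $\langle z\rangle=i/(2\beta a)$.

\step4 Let $p=2$. We now take
$$
V=\frac y{|u|^2}-2\beta a\log|u|=\im\Big(-\frac1u-2i\beta a\log u\Big),
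$$
for which $LV=4\beta^2a+2\beta(2\beta a^2-1)\im(1/u)$. Since $y\ge0$ on $F$, Lemma \ref{flux} applies. Its point (ii) gives $\pi(Ly)=0$, that is, $\pi(\im(1/u))=-\beta\pi(\im z)$. Therefore
$$
J=2\beta^2\big[2a-(2\beta a^2-1)\pi(\im z)\big].
$$
We have $2\beta a^2\ne1$ because $\int_\R\rho\ne0$, and $\langle z\rangle=2ia/(2\beta a^2-1)$. It remains to show that $J>0$.

The function $1/\rho$ is proportional to $u^{-2}e^{\beta u^2-2i\beta au}=u^{-2}-2i\beta au^{-1}+f'(u)$, with $f$ entire. Local primitives of $1/\rho$ are annihilated by $L$, so $\tilde V=V+\im f$ satisfies $L\tilde V=0$. Choose $\lambda>\max_{|u|=1}\tilde V$, and let $\Phi=g(\tilde V-\lambda)\one_{\{|u|<1\}}$, which is smooth on $M$. In the unit disc, $L\Phi=g''(\tilde V-\lambda)(\partial_x\tilde V)^2\ge0$.

By Step 2, $F$ contains a point of the unit disc at which $\tilde V>\lambda$. It also contains the horizontal segment that joins this point to the unit circle while moving away from the vertical axis. Somewhere on this segment, $\tilde V>\lambda$ and $\partial_x\tilde V\ne0$, so that $L\Phi>0$. Lemma \ref{flux}-(iii) applies, with $\Psi$ constant, and yields $J>0$.
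\end{proof}

\subsection{The one-link model}

\begin{proof}[Proof of Corollary \ref{link}]
The function $D=1+\kappa\cos(z-i\mu)$ is confining, and its zeros are simple because $\kappa\ne1$. Suppose that $\rho$ has constant phase on a line $\{\im z=y_0\}$. Then $K$ is real on this line, so its poles are symmetric about it, which forces $y_0=\mu$. But there $\im K=-\beta\sinh\mu\cos(\re z)$ does not vanish identically. The first claim follows from Theorems \ref{touch}-(b) and \ref{bias}-(c).

Since $D'/D\to\mp i$ as $\im z\to\pm\infty$, there is a strip $\{|\im z|\le y_1\}$ on whose boundary the drift points inwards for all small $|\beta|$. In this strip, the function $\varphi=-\log|D|-w$ is bounded below and tends to $\infty$ at the zeros. By Lemma \ref{corr}, $L\varphi\le C-c|D|^{-3/2}$. By It\^o's formula, the process started in the strip never hits $\cZ$, and the time averages of $\mathbb E|D(Z_t)|^{-3/2}$ are bounded. The time-averaged laws are thus tight on $M$, and any limit point is an equilibrium carried by the strip.
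\end{proof}

\section{Appendix}

\subsection{Classical results}

\begin{lem}\label{classical}
(i) \cite{bo,br} Let $F$ be a closed subset of a manifold and $Y$ a smooth vector field. Suppose that $Y\varphi(z)\le0$ whenever $\varphi$ is smooth and $\varphi|_F$ has a local maximum at $z\in F$. Then the integral curves of $Y$ starting in $F$ stay in $F$ at positive times.

(ii) \cite{lo} If $f$ is holomorphic near $z_*\in\C^d$ and $f(z_*)=0$, then $|\nabla f|\ge c|f|^\vartheta$ near $z_*$, for some $\vartheta\in(0,1)$.

(iii) \cite[Theorem 4.1.8]{ho} The gradient of a plurisubharmonic function is in $L^q_{loc}$ for every $q<2$. In particular, so is $\nabla f/f$ for $f\not\equiv0$ holomorphic.

(iv) The $\delta$-neighbourhood of an analytic set of complex codimension at least $2$ has volume $O(\delta^4)$ in any compact set.

(v) \cite[Lemma 0.3 and Chapter 1, \S4]{mfk} In a finite-dimensional algebraic representation of a complex reductive group, the vectors with proper orbit map, that is, with closed orbit and finite stabilizer, form a Zariski open set.
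\end{lem}

For (iv), recall from \cite[\S\S14--15]{ch} that a component of dimension $j$ has locally finite $2j$-dimensional area, and area at least $c\delta^{2j}$ in each ball of radius $\delta$ centred on it. It is thus locally covered by $O(\delta^{-2j})$ such balls.

\subsection{Mahler's inequality on a compact group}

\begin{lem}\label{mahler}
Let $G$ be compact and $D\not\equiv0$ be a polynomial. There is $C$ such that, for all $z\in\GC$,
$$
\int_G\log|D(kz)|\,\dd k\ge\log\max_{k\in G}|D(kz)|-C .
$$
\end{lem}

\begin{proof}
The generators of the circle subgroups span $\g$, so a product of $d$ such subgroups contains a neighbourhood of the identity. Since $G$ is compact and connected, there are homomorphisms $\gamma_1,\dots,\gamma_n:\R/\mathbb Z\to G$ such that $\gamma(t)=\gamma_1(t_1)\cdots\gamma_n(t_n)$ is onto $G$. For each $k$ and $z$, the function $t\mapsto D(\gamma(t)kz)$ is a trigonometric polynomial, of degree bounded independently of $k$ and $z$. Its maximum modulus is $\max_G|D(\cdot\,z)|$. By Mahler's inequality \cite{mah},
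$$
\int_{(\R/\mathbb Z)^n}\log|D(\gamma(t)kz)|\,\dd t\ge\log\max_G|D(\cdot\,z)|-C.
$$
Integrating over $k$ gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abss} G. Aarts, L. Bongiovanni, E. Seiler, D. Sexty, Some remarks on Lefschetz thimbles and complex Langevin dynamics, arXiv:1407.2090.

\bibitem{asss} G. Aarts, E. Seiler, D. Sexty, I.-O. Stamatescu, Complex Langevin dynamics and zeroes of the fermion determinant, JHEP 05 (2017), 044, arXiv:1701.02322.

\bibitem{ass} G. Aarts, E. Seiler, I.-O. Stamatescu, Complex Langevin method: when can it be trusted?, Phys. Rev. D 81 (2010), 054508.

\bibitem{as} G. Aarts, D. Sexty, Lattice field theories with a sign problem, arXiv:2604.24290.

\bibitem{bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier 19 (1969), 277--304.

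\bibitem{br} H. Brezis, On a characterization of flow-invariant sets, Comm. Pure Appl. Math. 23 (1970), 261--263.

\bibitem{cdk} Z. Cai, X. Dong, Y. Kuang, On the validity of complex Langevin method for path integral computations, arXiv:2007.10198.

\bibitem{ch} E. M. Chirka, \emph{Complex analytic sets}, Kluwer, 1989.

\bibitem{ho} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.

\bibitem{ito} Y. Ito et al., Complex Langevin calculations in QCD at finite density, arXiv:2007.08778.

\bibitem{kl} J. R. Klauder, A Langevin approach to fermion and quantum spin correlation functions, J. Phys. A 16 (1983), L317--L319.

\bibitem{lo} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.

\bibitem{mah} K. Mahler, On some inequalities for polynomials in several variables, J. London Math. Soc. 37 (1962), 341--344.

\bibitem{ma} M. Mandl, Correctness criteria for complex Langevin, arXiv:2604.12388.

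\bibitem{mss} M. Mandl, E. Seiler, D. Sexty, Necessary and sufficient conditions for correctness of complex Langevin, arXiv:2508.14512.

\bibitem{ms} A. Mollgaard, K. Splittorff, Complex Langevin dynamics for chiral random matrix theory, Phys. Rev. D 88 (2013), 116007.

\bibitem{mfk} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem{nns} K. Nagata, J. Nishimura, S. Shimasaki, The argument for justification of the complex Langevin method and the condition for correct convergence, arXiv:1606.07627.

\bibitem{ns} J. Nishimura, S. Shimasaki, New insights into the problem with a singular drift term in the complex Langevin method, Phys. Rev. D 92 (2015), 011501.

\bibitem{pa} G. Parisi, On complex probabilities, Phys. Lett. B 131 (1983), 393--395.

\bibitem{sa} L. L. Salcedo, Does the complex Langevin method give unbiased results?, arXiv:1611.06390.

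\bibitem{ss} L. L. Salcedo, E. Seiler, Schwinger-Dyson equations and line integrals, arXiv:1809.06888.

\bibitem{se} E. Seiler, Complex Langevin: boundary terms at poles, arXiv:2006.04714.

\bibitem{sss} E. Seiler, D. Sexty, I.-O. Stamatescu, Gauge cooling in complex Langevin for lattice QCD with heavy quarks, Phys. Lett. B 723 (2013), 213--216.

\bibitem{sx} D. Sexty, Simulating full QCD at nonzero density using the complex Langevin equation, arXiv:1307.7748.

\end{thebibliography}

\end{document}
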